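\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rig}{rig}
\newcommand{\LM}{\mathcal{LM}}
\newcommand{\KLM}{\mathcal{KLM}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Katz-Long-Moody functor for arbitrary modules and arbitrary extensions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Katz-Long-Moody functor of Hiroe and Negami lifts middle convolution from a free group $F_n$ to semidirect products $F_n\rtimes G$ in which $G$ acts through the braid group. It is multiplicative and invertible on a certain subcategory of modules. We determine exactly how far these restrictions on the group and on the module can be removed. We characterize the groups containing $F_n$ as a normal subgroup to which middle convolution lifts, and we compute the composite of two convolutions on every module. We also treat the form of middle convolution in which no puncture is distinguished. This gives the Katz algorithm on every oriented bundle of punctured spheres, and shows that no other kind of action on $F_n$ admits it.
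\end{abstract}
\tableofcontents

\section*{Introduction}
Middle convolution is the operation by which Katz \cite{Katz} reduced every irreducible rigid local system on a punctured line to one of rank one. Dettweiler and Reiter \cite{DR} and V\"olklein \cite{Vol} rewrote it as an endofunctor $\MC_\lambda$ of the category of modules over the free group $F_n=\langle x_1,\dots,x_n\rangle$, compatible with the action of the braid group $B_n$.

Hiroe and Negami \cite{HN} combined this functor with the Long-Moody construction \cite{Long}. For a group $G$ acting on $F_n$ through $B_n$, they defined endofunctors $\KLM_\lambda$ of the category of $k[F_n\rtimes G]$-modules. Their main results \cite[Theorems 0.2 and 0.3]{HN} state that these functors are multiplicative auto-equivalences of a subcategory $\Mod^{\mathrm{NT}}$, and that they preserve irreducibility over $F_n$.

The functor has since been compared with Haraoka's convolution \cite{Har,Neg1}, and its invariant Hermitian form has been computed \cite{Neg2}. There are versions for Lie algebras \cite{Hir} and for quotients of $F_n$ \cite{Neg3}. The closest result to ours is that of Adachi and Hiroe \cite[Theorem 2.12]{AH}. They prove composition and inversion laws for complex local systems on complements of arrangements, assuming Katz's property $\wp$ on the fibers and excluding Kummer local systems of one given monodromy. To our knowledge, it has not been determined which groups admit a middle convolution, or what replaces the composition law when its hypotheses fail. This paper answers both questions.

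Let $k$ be any field, $n\ge2$, and $\Gamma$ any group containing $F_n$ as a normal subgroup. An endofunctor of $\Mod_{k[F_n]}$ \emph{lifts to} $\Gamma$ if restriction to $F_n$ intertwines it, up to isomorphism, with some endofunctor of $\Mod_{k[\Gamma]}$. Put $x_\infty=x_1\cdots x_n$. Let $B_n^\pm\subset\mathrm{Aut}(F_n)$ be generated by $B_n$ and the reflection $x_i\mapsto x_{n+1-i}^{-1}$, and put
\[
N=\{\gamma\in\Gamma\mid \Ad\gamma\in B_n^\pm\},\qquad (\Ad\gamma)(x)=\gamma x\gamma^{-1}\quad(x\in F_n).
\]

\begin{thm}[Groups admitting the functor]\label{thm:A}
For $\lambda\in k^\times\setminus\{1\}$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\MC_\lambda$ lifts to $\Gamma$.
\item[(b)] For each finite dimensional $k[\Gamma]$-module $V$, the action of $F_n$ on $\MC_\lambda(V)$ extends to $\Gamma$.
\item[(c)] $\Gamma=F_nN$, and there is a character $\chi\colon N\to k^\times$ with $\chi(x_\infty)=\lambda$.
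\end{enumerate}
\end{thm}

Each $\chi$ gives a lift $\KLM_\chi$, and the functors of \cite{HN} are special cases. For $s\in k^\times$ and a module $V$ put
\[
V_{i,s}=\Ker(x_i-s)\cap\bigcap_{j\ne i}\Ker(x_j-1),\qquad V^{i,s}=(x_i-s)V+\sum_{j\ne i}(x_j-1)V .
\]
We say that $V$ has \emph{property} $(P_s)$ if $V_{i,s}=0$ and $V^{i,s}=V$ for all $i$. For $\Sigma\subset k^\times$, let $\Mod^\Sigma$ be the full subcategory of $k[\Gamma]$-modules having $(P_s)$ for all $s\in\Sigma$. The category $\Mod^{\mathrm{NT}}$ is the case $\Sigma=k^\times$.

\begin{thm}[Arbitrary modules]\label{thm:B}
Suppose that $\Gamma=F_nN$. Let $\chi,\psi$ be characters of $N$, and put $\lambda=\chi(x_\infty)$ and $\tau=\psi(x_\infty)$.
\begin{enumerate}
\item (Composition law.) If $\lambda,\tau\neq1$, there are subfunctors $\mathcal B\subset\mathcal A\subset\KLM_{\chi\psi}$ such that
\[
\KLM_\chi\circ\KLM_\psi\cong\mathcal A/\mathcal B
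\]
on all of $\Mod_{k[\Gamma]}$. As vector spaces,
\[
\KLM_{\chi\psi}(V)/\mathcal A(V)\cong\bigoplus_{i=1}^nV/V^{i,1/\tau},\qquad
\mathcal B(V)\cong\bigoplus_{i=1}^n\bigl(V_{i,1/\tau}\cap V^{i,1/\tau}\bigr).
\]
Both spaces vanish if and only if $V$ has $(P_{1/\tau})$.
\item (Equivalence.) If $1,1/\tau\in\Sigma$, then $\KLM_\psi\colon\Mod^\Sigma\to\Mod^{\tau\Sigma}$ is an equivalence with inverse $\KLM_{\psi^{-1}}$. Conversely, if $\dim V<\infty$ and $\KLM_{\psi^{-1}}\KLM_\psi(V)\cong V$, then $V$ has $(P_1)$ and $(P_{1/\tau})$.
\item (Irreducibility.) If $V$ is an irreducible $k[\Gamma]$-module, then $\KLM_\psi(V)$ is irreducible when $V$ has $(P_1)$ and $(P_{1/\tau})$, and is zero otherwise.
\end{enumerate}
\end{thm}

Part 3 does not require $V$ to be irreducible over $F_n$.

By Theorem \ref{thm:A}, $\MC_\lambda$ cannot lift to a group that moves the puncture at infinity. A step of the Katz algorithm, however, consists of $\MC_\lambda$ together with twists by characters, and it can be made symmetric in all punctures, as in Simpson \cite{Sim}. Put $m=n+1$, $y_i=x_i$ for $i\le n$, and $y_m=x_\infty^{-1}$. For $\bc=(c_1,\dots,c_m)\in(k^\times)^m$ with $\lambda=c_1\cdots c_m\ne1$, define
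\[
\MC_{\bc}(V)=\kappa^{-1}\otimes\MC_\lambda(\kappa^{-1}\otimes V),\qquad \kappa(x_i)=c_i\quad(i\le n).
\]
The choice $\bc=(1,\dots,1,\lambda)$ gives $\MC_\lambda$. Let $\mathfrak M$ be the group of automorphisms of $F_n$ that send each $y_i$ to a conjugate of $y_{\pi(i)}^\epsilon$, for some permutation $\pi$ and one sign $\epsilon$. These are the mapping classes of the $m$-punctured sphere with a base point. Let $\mathfrak M^+$ be the subgroup where $\epsilon=1$, and $\mathfrak M_{\bc}$ the subgroup where $c_{\pi(i)}^\epsilon=c_i$ for all $i$.

\begin{thm}[No distinguished puncture]\label{thm:C}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\MC_{\bc}$ lifts to $\Gamma$.
\item[(b)] For each finite dimensional $k[\Gamma]$-module $V$, the action of $F_n$ on $\MC_{\bc}(V)$ extends to $\Gamma$.
\item[(c)] $\Ad\Gamma\subset\mathfrak M_{\bc}$, and there is a $\bc$-character $\omega$ in the sense of Definition \ref{dfn:omega}.
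\end{enumerate}
A $\bc$-character exists whenever $k$ is algebraically closed and $\Ad\Gamma\subset\mathfrak M_{\bc}\cap\mathfrak M^+$.
\end{thm}

We denote the resulting lifts by $\KLM_{\bc,\omega}$. They suffice to carry out Katz's reduction over $\Gamma$.

\begin{thm}[Katz algorithm]\label{thm:D}
Let $k$ be algebraically closed and $\Ad\Gamma\subset\mathfrak M^+$. A nonzero finite dimensional $k[\Gamma]$-module is obtained from a one-dimensional one by finitely many functors $\KLM_{\bc,\omega}$ if and only if its restriction to $F_n$ is irreducible with index of rigidity $2$.
\end{thm}

Several ingredients come from earlier work. The multiplication map is that of \cite{HN}. Working with the spaces $V/\Ker(x_i-1)$ and the maps between them is the linear algebra form of Katz's use of perverse sheaves; compare \cite{GMV,CBS}. Realizing convolution by braids, as in Section \ref{sec:sphere}, goes back to \cite{Vol}. The numerical part of Theorem \ref{thm:D} is Katz's argument. The main new step is the implication (b)$\Rightarrow$(c). It recovers the punctures from the dimensions of convolutions, by testing on representations of finite $\ell$-groups.

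\section{Twisted Long-Moody functor for extensions of $F_n$}\label{sec:LM}
Modules may have infinite dimension unless stated otherwise. We write $V^x=\Ker(x-1)$.

\subsection{Artin representation and the twisted action}
We regard $B_n$ as the subgroup of $\mathrm{Aut}(F_n)$ generated by $\sigma_1,\dots,\sigma_{n-1}$, where $\sigma_i$ sends $x_i\mapsto x_{i+1}$ and $x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1}$ and fixes the other generators. By Artin's theorem \cite[Theorem 1.9]{Bir}, an endomorphism of $F_n$ lies in $B_n$ if and only if it fixes $x_\infty$ and sends each $x_i$ to a conjugate of $x_{\pi(i)}$ for a permutation $\pi$. Let $\iota(x_i)=x_{n+1-i}^{-1}$. Then $B_n^\pm=B_n\cup B_n\iota$, and $b(x_\infty)=x_\infty^{\epsilon(b)}$ for $b\in B_n^\pm$, with $\epsilon(b)=\pm1$.

The augmentation ideal $I\subset k[F_n]$ is a free right module with basis $f_j=x_j-1$. For $\lambda\in k^\times$ put
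\begin{equation}\label{eq:a}
a^\lambda_{ij}=\lambda f_j\quad(j<i),\qquad a^\lambda_{ii}=\lambda x_i-1,\qquad a^\lambda_{ij}=f_j\quad(j>i).
\end{equation}
Let $a_i^\lambda\colon I\to k[F_n]$ be the right linear map with $a_i^\lambda(f_j)=a_{ij}^\lambda$. The formulas
\[
x_i\circ_\lambda f=f+f_i\,a_i^\lambda(f),\qquad x_i^{-1}\circ_\lambda f=f-f_i(\lambda x_i)^{-1}a_i^\lambda(f)
\]
define the twisted action of $F_n$ on $I$ given by the matrices of \cite[Section 1.3]{HN}. For $\lambda=1$ it is left multiplication.

\begin{lmm}\label{lem:equiv}
Let $f\in I$, $x\in F_n$ and $b\in B_n^\pm$. Then
\[
x_\infty\circ_\lambda f=\lambda x_\infty f,\qquad b(x\circ_\lambda f)=b(x)\circ_{\lambda^{\epsilon(b)}}b(f).
\]
\end{lmm}
\begin{proof}
Write $f=\sum f_j\xi_j$ and $x_\infty\circ_\lambda f=\sum f_j\xi_j'$. Applying $x_n,\dots,x_1$ in turn gives
\[
\xi'_l=\lambda\Bigl(\xi_l+\sum_{j\le l}f_j\xi_j\Bigr)+\sum_{j>l}f_j\xi_j'.
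\]
The solution of this triangular system is $\lambda$ times the solution for $\lambda=1$. This proves the first formula.

For $b=\sigma_i$, the second formula holds for $x=x_\infty$ by the first. So it suffices to check it for $x=x_l$ with $l\ne i+1$. If $l\neq i$, then $\sigma_i$ fixes $f_l$ and preserves the right submodules spanned by $\{f_j\}_{j<l}$ and by $\{f_j\}_{j>l}$, so it commutes with $a_l^\lambda$. For $l=i$ we need $\sigma_ia_i^\lambda=a_{i+1}^\lambda\sigma_i$. This is clear on $f_j$ for $j\ne i+1$. These elements form a basis together with the $\sigma_i$-invariant element $h=x_ix_{i+1}-1=f_ix_{i+1}+f_{i+1}$, and $a_i^\lambda(h)=a_{i+1}^\lambda(h)=\lambda x_ix_{i+1}-1$.

For $b=\iota$ put $i'=n+1-i$. We have $\iota(f_j)=-f_{j'}x_{j'}^{-1}$, and \eqref{eq:a} gives $\iota(a_{ij}^\lambda)=-\lambda a_{i'j'}^{1/\lambda}x_{j'}^{-1}$. Hence $\iota(x_i\circ_\lambda f_j)$ and $x_{i'}^{-1}\circ_{1/\lambda}\iota(f_j)$ both equal $\iota(f_j)+\lambda f_{i'}x_{i'}^{-1}a_{i'j'}^{1/\lambda}x_{j'}^{-1}$.
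\end{proof}

\subsection{Twisted Long-Moody functor}
Until the end of Section \ref{sec:mod} we assume $\Gamma=F_nN$. By Artin's theorem $x_\infty\in N$. The subgroup $\langle x_\infty\rangle$ is its own normalizer in $F_n$, so $F_n\cap N=\langle x_\infty\rangle$. Let $\chi$ be a character of $N$ and $\lambda=\chi(x_\infty)$. Then $\lambda^{\epsilon(\Ad\gamma)}=\lambda$ for all $\gamma\in N$.

\begin{dfn}[Twisted Long-Moody functor]
For a $k[\Gamma]$-module $V$, put $\LM_\chi(V)=I\otimes_{k[F_n]}V$, with the actions
\[
x(f\otimes v)=(x\circ_\lambda f)\otimes v\quad(x\in F_n),\qquad
\gamma(f\otimes v)=\chi(\gamma)\,\gamma f\gamma^{-1}\otimes\gamma v\quad(\gamma\in N).
\]
\end{dfn}
By Lemma \ref{lem:equiv}, this is an action of $F_n\rtimes N$ in which the two actions of $x_\infty$ agree. It is therefore an action of $\Gamma$. If $\Gamma=F_n\rtimes G$ with $G$ acting through $B_n$, then $N=\langle x_\infty\rangle\times G$, and the character $x_\infty^jg\mapsto\lambda^j$ gives the functor $\LM_\lambda$ of \cite{HN}.

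We identify $\sum f_j\otimes v_j$ with $(v_j)\in V^n$ and write $e_i$ for the $i$-th coordinate projection. Then $x_i$ acts as $1+e_ia^\lambda$, where $a^\lambda=(a^\lambda_{ij})$. The multiplication map is $\nabla(f\otimes v)=fv$.

\subsection{Katz-Long-Moody functor}
Put $K=K(V)=\bigoplus_if_i\otimes V^{x_i}$. For every $\mu$, the matrix $a^\mu$ acts on $K$ as the scalar $\mu-1$. In particular $K$ is stable under $F_n$. It is also stable under $N$. Indeed, let $v\in V^{x_i}$ and $\gamma x_i\gamma^{-1}=wx_j^\epsilon w^{-1}$ with $w\in F_n$. Then $v'=w^{-1}\gamma v$ lies in $V^{x_j}$, and
\[
\gamma f_i\gamma^{-1}\otimes\gamma v=w(x_j^\epsilon-1)\otimes v'=\epsilon f_j\otimes v'.
\]
So every $a^\mu$ acts on the graded vector space
\[
M(V)=V^n/K=\bigoplus_iM_i(V),\qquad M_i(V)=V/V^{x_i}.
\]
We write $M_\chi(V)$ for this space with the $\Gamma$-action induced from $\LM_\chi(V)$.

\begin{dfn}[Katz-Long-Moody functor]
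We put
\[
\KLM_\chi(V)=M_\chi(V)/M_\chi(V)^{F_n}=M(V)/\Ker a^\lambda .
\]
For $\Gamma=F_n$ we denote this functor by $\MC_\lambda$.
\end{dfn}

Suppose $\lambda\ne1$. Since $a^\lambda$ is a nonzero scalar on $K$,
\begin{equation}\label{eq:KL}
\KLM_\chi(V)=V^n/(K\oplus L),\qquad L=\LM_\chi(V)^{F_n}=(x_\infty-1)\otimes\Ker(\lambda x_\infty-1).
\end{equation}
To verify the last equality, note that Lemma \ref{lem:equiv} gives
\begin{equation}\label{eq:inf}
x_\infty\xi=\lambda\xi+\lambda(x_\infty-1)\otimes\nabla\xi\qquad(\xi\in\LM_\chi(V)).
\end{equation}
So an invariant vector has the form $(x_\infty-1)\otimes v$, and every coordinate of its image under $a^\lambda$ is $(\lambda x_\infty-1)v$. Thus for $\lambda\neq 1$ our functor extends those of \cite{DR,HN}. This proves (c)$\Rightarrow$(a) in Theorem \ref{thm:A}.

If $\lambda=1$, then $\chi$ is a character of $\Gamma/F_n$, and $\nabla$ induces
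\begin{equation}\label{eq:one}
\KLM_\chi(V)\cong\chi\otimes\bigl(IV/(IV)^{F_n}\bigr).
\end{equation}
In this case \cite{HN} uses $IV$ instead. The two conventions agree when $V^{F_n}=0$, in particular on $\Mod^{\mathrm{NT}}$. For any $\chi$ and any character $\eta$ of $\Gamma/F_n$, the definitions give
\begin{equation}\label{eq:twist}
\KLM_\chi(\eta\otimes V)=\eta\otimes\KLM_\chi(V)=\KLM_{\eta\chi}(V).
\end{equation}

We shall also need the following duality; compare \cite[Section 5]{DR}.

\begin{lmm}\label{lem:dual}
If $\dim V<\infty$, then $\MC_\lambda(V)^*\cong\MC_{1/\lambda}(V^*)$.
\end{lmm}
\begin{proof}
Let $a$ be $a^\lambda$ on $V^n$, and let $a'$ be $a^{1/\lambda}$ on $(V^*)^n$. Put $X=\mathrm{diag}(x_j)$ and $D=X-1$ on $V^n$. Comparing entries by \eqref{eq:a} shows that
\[
\Omega:={}^ta'D=-\lambda^{-1}X^{-1}Da .
\]
Using both expressions for $\Omega$, we obtain
\[
(1+{}^ta'e_l)\,\Omega\,(1+e_la)-\Omega={}^ta'e_l\bigl(1-\lambda^{-1}x_l^{-1}+(\lambda^{-1}x_l^{-1}-1)\bigr)e_lDa=0 .
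\]
So $\Omega$ is an invariant pairing. Its two kernels are $a^{-1}(K(V))$ and $a'^{-1}(K(V^*))$, which are the kernels of the projections to the two middle convolutions.
\end{proof}

\section{Katz-Long-Moody functor on arbitrary modules}\label{sec:mod}
This section proves Theorem \ref{thm:B}.

\subsection{Property $(P_s)$}
Let $\theta_{i,s}$ be the character of $F_n$ with $x_i\mapsto s$ and $x_j\mapsto1$ for $j\ne i$. Property $(P_s)$ says that no $\theta_{i,s}$ is an $F_n$-submodule or an $F_n$-quotient of $V$. For $M=M(V)$ put
\[
S_i^\mu(V)=M_i\cap\Ker a^\mu,\qquad C_i^\mu(V)=M_i/e_ia^\mu M .
\]

\begin{lmm}\label{lem:SC}
If $\mu\ne1$, the projection $V\to M_i$ induces isomorphisms
\[
V_{i,1/\mu}\cong S_i^\mu(V),\qquad V/V^{i,1/\mu}\cong C_i^\mu(V),\qquad V_{i,1/\mu}\cap V^{i,1/\mu}\cong S_i^\mu(V)\cap e_ia^\mu M .
\]
If $V$ has $(P_1)$, then $S_i^1(V)=C_i^1(V)=0$.
\end{lmm}
\begin{proof}
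By \eqref{eq:a}, the image of $V^{i,1/\mu}$ in $M_i$ is $e_ia^\mu M$. The class of $v$ in $M_i$ is killed by $a^\mu$ if and only if $(x_i-1)v\in V_{i,1/\mu}$. This gives the last assertion. If $\mu\ne1$, then $V^{x_i}\subset(x_i-1/\mu)V\subset V^{i,1/\mu}$, and $x_i-1$ is a nonzero scalar on $V_{i,1/\mu}$. The three isomorphisms follow.
\end{proof}

\subsection{Composition law}
\begin{proof}[Proof of Theorem \ref{thm:B}, part 1]
Put $M=M(V)$, $a=a^\tau$, and $W=\KLM_\psi(V)=M/\Ker a$. Put also
\[
M'=\bigoplus_ie_iaM,\qquad S'=M'\cap\bigoplus_iS_i^\tau(V).
\]
For any $\mu$, the blocks of $a^{\mu\tau}$ are
\begin{equation}\label{eq:blocks}
\mu a_{ij}\quad(j<i),\qquad \mu(1+a_{ii})-1\quad(j=i),\qquad a_{ij}\quad(j>i).
\end{equation}
Hence $b=a^{\lambda\tau}$ preserves $M'$ and $S'$, and acts on $M/M'$ and on $S'$ as the nonzero scalar $\lambda-1$.

The ideal $I$ acts on $M_\psi(V)$ and kills $\Ker a$. So multiplication defines a map
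\[
\widehat\nabla\colon\LM_\chi(W)\longrightarrow M_{\chi\psi}(V),\qquad f\otimes w\longmapsto fp,
\]
where $p\in M_\psi(V)$ is any lift of $w$. This map is $N$-linear, because the action of $N$ on $M_{\chi\psi}(V)$ is $\chi$ times its action on $M_\psi(V)$. It is graded, with components $\widehat\nabla_i(w)=e_iap$. These satisfy $\widehat\nabla_i\circ(x_j-1)=a_{ij}\circ\widehat\nabla_j$. By \eqref{eq:a} and \eqref{eq:blocks},
\[
\widehat\nabla\circ a^\mu=a^{\mu\tau}\circ\widehat\nabla\qquad\text{for all }\mu\in k^\times.
\]
Taking $\mu=\lambda$ shows that $\widehat\nabla$ is $F_n$-linear, and hence $\Gamma$-linear.

The image of $\widehat\nabla$ is $M'$. Moreover $w\in W^{x_i}$ if and only if $e_iap\in\Ker a$, so $\widehat\nabla^{-1}(S')=K(W)$. Thus $M'$ and $S'=\widehat\nabla(K(W))$ are $\Gamma$-submodules of $M_{\chi\psi}(V)$. We obtain a natural graded isomorphism
\begin{equation}\label{eq:MW}
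M_\chi(W)\cong M'/S',\qquad\text{which carries $a^\mu$ to $a^{\mu\tau}$ for all $\mu$.}
\end{equation}

Put $Z=\Ker b$. Since $b$ is invertible on $M/M'$, we have $Z\subset M'$. Since $b$ is invertible on $S'$, we have $Z\cap S'=0$, and the kernel of $b$ on $M'/S'$ is $(Z\oplus S')/S'$. Therefore
\[
\KLM_\chi(W)\cong M'/(Z\oplus S'),\qquad\KLM_{\chi\psi}(V)=M/Z .
\]
Define $\mathcal A(V)=M'/Z$ and $\mathcal B(V)=(Z\oplus S')/Z$. Lemma \ref{lem:SC} identifies $M/M'$ and $S'$ with the two spaces in the statement.
\end{proof}

\subsection{Equivalence and irreducibility}
If $\tau=1$, parts 2 and 3 follow at once from \eqref{eq:one}. We therefore assume $\tau\ne1$. Note that \eqref{eq:one} and \eqref{eq:twist} also give multiplicativity on $\Mod^{\mathrm{NT}}$ when one of the two parameters is $1$.

\begin{proof}[Proof of Theorem \ref{thm:B}, part 2]
Let $V\in\Mod^\Sigma$ and keep the notation above. By Lemma \ref{lem:SC}, $M'=M$ and $S'=0$. The first equality gives $IW=W$. If the class of $p$ in $W$ is $F_n$-invariant, then $e_iap\in S'=0$ for all $i$, so this class is zero. Hence $W$ has $(P_1)$.

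Let $s\in\Sigma$ with $\tau s\ne1$. By \eqref{eq:MW} and Lemma \ref{lem:SC},
\[
S_i^{1/(\tau s)}(W)\cong S_i^{1/s}(V)=0,\qquad C_i^{1/(\tau s)}(W)\cong C_i^{1/s}(V)=0 .
\]
So $W$ has $(P_{\tau s})$, and $W\in\Mod^{\tau\Sigma}$. Part 1 and \eqref{eq:one} give $\KLM_{\psi^{-1}}(W)\cong V$, naturally in $V$. Since $\tau\Sigma$ contains $1$ and $\tau$, the same argument applies to the opposite composite.

For any $V$, part 1 exhibits $\KLM_{\psi^{-1}}\KLM_\psi(V)$ as a subquotient of $IV/(IV)^{F_n}$. If its dimension equals $\dim V<\infty$, then $IV=V$, $V^{F_n}=0$, and both spaces in part 1 vanish. This proves the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, part 3]
Let $s\in\{1,1/\tau\}$. Since $\tau^{\epsilon(\Ad\gamma)}=\tau$ for $\gamma\in N$, the group $\Gamma$ permutes the characters $\theta_{i,s}$. Hence $\sum_iV_{i,s}$ and $\bigcap_iV^{i,s}$ are $\Gamma$-submodules. If $(P_s)$ fails, the first is $V$ or the second is $0$. In either case $V$ is, over $F_n$, a direct sum of characters $\theta_{i,s}$. Then $a^\tau=0$ on $M(V)$, so $\KLM_\psi(V)=0$.

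Now let $V$ have $(P_1)$ and $(P_{1/\tau})$. Then $W=\KLM_\psi(V)$ is nonzero and has $(P_1)$ and $(P_\tau)$. Suppose that $0\ne U\subsetneq W$ is a submodule, and put $\mathcal F=\KLM_{\psi^{-1}}$. The functor $M$ preserves injections and surjections. So does $\mathcal F$, since $\mathcal F(X)\cong a^{1/\tau}M(X)$ naturally as vector spaces. We obtain an injection followed by a surjection,
\[
\mathcal F(U)\longrightarrow\mathcal F(W)\cong V\longrightarrow\mathcal F(W/U),
\]
with zero composite. As $V$ is irreducible, $\mathcal F(X)=0$ for $X=U$ or for $X=W/U$. Thus $a^{1/\tau}=0$ on $M(X)$.

If $M(X)=0$, then $F_n$ acts trivially on $X$. Otherwise $S_i^{1/\tau}(X)$ and $C_i^{1/\tau}(X)$ are both nonzero for some $i$, so $\theta_{i,\tau}$ is both an $F_n$-submodule and an $F_n$-quotient of $X$. Since $X$ is a submodule or a quotient of $W$, each case contradicts $(P_1)$ or $(P_\tau)$ for $W$.
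\end{proof}

\section{Katz-Long-Moody functor on the punctured sphere}\label{sec:sphere}
From now on $\Gamma$ is again an arbitrary group with normal subgroup $F_n$. Fix $\bc$ with $\lambda=c_1\cdots c_m\ne1$. Let $F_m$ be the free group on $t_1,\dots,t_m$, and put $t_\infty=t_1\cdots t_m$. We apply the previous sections to $F_m$, and in this section $f_j=t_j-1$.

\subsection{Middle convolution without a distinguished puncture}
For a $k[F_n]$-module $V$, let $\widetilde V$ be the $k[F_m]$-module $V$ on which $t_i$ acts as $c_i^{-1}y_i$. Then $t_\infty$ acts as $\lambda^{-1}$. By \eqref{eq:KL},
\[
H:=\MC_\lambda(\widetilde V)=V^m/(K\oplus L),\qquad L=(t_\infty-1)\otimes V .
\]

\begin{lmm}\label{lem:sym}
The element $t_\infty$ acts on $H$ as $\lambda$. With the action $y_i=c_i^{-1}t_i$, the module $H$ is naturally isomorphic to $\MC_{\bc}(V)$. If $\dim V<\infty$, then
\begin{equation}\label{eq:dim}
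\dim\MC_{\bc}(V)=\sum_{i=1}^m\rk(y_i-c_i)-\dim V .
\end{equation}
\end{lmm}
\begin{proof}
The first assertion follows from \eqref{eq:inf}, and $\dim H$ is the right side of \eqref{eq:dim}.

Let $V^n\subset V^m$ be the subspace whose last coordinate is zero. It is stable under $t_1,\dots,t_n$, which act on it as on $\LM_\lambda(\kappa^{-1}\otimes V)$. The last coordinate of $(t_\infty-1)\otimes v$ is $v$, so $V^m=V^n\oplus L$. If $t_mv=v$, then
\[
f_m\otimes v\equiv-(t_1\cdots t_n-1)\otimes v\pmod L .
\]
The condition $t_mv=v$ is equivalent to $\lambda t_1\cdots t_nv=v$. By \eqref{eq:KL}, the inclusion therefore induces $\MC_\lambda(\kappa^{-1}\otimes V)\cong H$.
\end{proof}

Call a character of $F_n$ \emph{$\bc$-exceptional} if it sends $y_j$ to $c_j$ for all $j$ but one. The module $\widetilde V$ always has $(P_1)$, because $t_\infty$ acts as $\lambda^{-1}\ne1$. It has $(P_{1/\lambda})$ if and only if $V$ has no $\bc$-exceptional submodule or quotient. We then call $V$ \emph{$\bc$-regular}, and we use the same term for a $k[\Gamma]$-module with such a restriction.

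\subsection{Braids and mapping classes}
Each $b\in B_m^\pm$ induces an automorphism $\bar b\in\mathfrak M$ through the surjection $F_m\to F_n$, $t_i\mapsto y_i$. Let $z\in B_m$ be the full twist, given by $z(t)=t_\infty^{-1}tt_\infty$. For $1\le i\le m$, define $\beta_i$ by $\beta_i(t_i)=t_i$ and
\[
\beta_i(t_j)=u_j^{-1}t_ju_j,\qquad u_j=t_\infty t_i^{-1}\quad(j<i),\qquad u_j=t_i^{-1}t_\infty\quad(j>i).
\]
Multiplying these images gives $\beta_i(t_\infty)=t_\infty$, so $\beta_i\in B_m$ by Artin's theorem. Clearly $\bar\beta_i=\Ad y_i$.

We use the classical exact sequence
\begin{equation}\label{eq:cap}
1\longrightarrow\langle z\rangle\longrightarrow B_m^\pm\longrightarrow\mathfrak M\longrightarrow1 .
\end{equation}
It is obtained by capping off the boundary of the disk, and combining the Birman exact sequence with the Dehn-Nielsen-Baer theorem \cite[Sections 4.2, 8.2 and 9.2]{FM}. If $\Ad\Gamma\subset\mathfrak M$, put
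\[
E=\{(\gamma,b)\in\Gamma\times B_m^\pm\mid\Ad\gamma=\bar b\}.
\]
By \eqref{eq:cap}, $E\to\Gamma$ is surjective, and the preimage $E_0$ of $F_n$ is generated by $(1,z)$ and the elements $(y_i,\beta_i)$.

\begin{dfn}\label{dfn:omega}
A \emph{$\bc$-character} is a character $\omega\colon E\to k^\times$ such that
\[
\omega(1,z)=\lambda^{-1},\qquad\omega(y_i,\beta_i)=\lambda^{-1}c_i^2\quad(1\le i\le m).
\]
\end{dfn}

\begin{prp}\label{prp:omega}
If $k$ is algebraically closed and $\Ad\Gamma\subset\mathfrak M_{\bc}\cap\mathfrak M^+$, then a $\bc$-character exists.
\end{prp}
\begin{proof}
Choose $\delta_j$ with $\delta_j^{m-2}=c_j$, depending only on the value $c_j$. Put $\delta=\prod_j\delta_j$ and choose $w$ with $w^{m-1}=\delta$. Color the $j$-th strand by $c_j$. Give a crossing of sign $\pm$ between strands of colors $c_j$ and $c_l$ the weight $(w/\delta_j\delta_l)^{\pm1}$. The product of the weights is invariant under the braid relations. So it is a character of the group of braids preserving the colors, and it pulls back to $E$.

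All linking numbers of $z$ are $1$. Those of $\beta_i$ are $0$ for pairs containing $i$, and $1$ for the other pairs. The values of the character on $z$ and $\beta_i$ are therefore
\[
w^{m(m-1)}\delta^{-2(m-1)}=\lambda^{-1},\qquad w^{(m-1)(m-2)}(\delta/\delta_i)^{-2(m-2)}=\lambda^{-1}c_i^2 .\qedhere
\]
\end{proof}

\subsection{Construction of the functor}
Assume $\Ad\Gamma\subset\mathfrak M_{\bc}$, and put $\widetilde\Gamma=F_m\rtimes E$, where $(\gamma,b)$ acts through $b$. There is a surjection $\mathrm{pr}\colon\widetilde\Gamma\to\Gamma$ with $t_i\mapsto y_i$ and $(\gamma,b)\mapsto\gamma$. The assumption allows us to define a character $\widetilde\kappa$ of $\widetilde\Gamma$ which sends $t_i$ to $c_i$ and is trivial on $E$.

Section \ref{sec:LM} applies to $\widetilde\Gamma$, with $N=\langle t_\infty\rangle\rtimes E$ and $\chi=\widetilde\kappa|_N$. For a $k[\Gamma]$-module $V$, put
\[
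H'(V)=\widetilde\kappa^{-1}\otimes\KLM_\chi(\widetilde\kappa^{-1}\otimes\mathrm{pr}^*V).
\]
By Lemma \ref{lem:sym}, this is a module over $F_n\rtimes E$ whose restriction to $F_n$ is $\MC_{\bc}(V)$.

\begin{lmm}\label{lem:scalar}
On $H'(V)$, the element $(1,z)$ acts as $\lambda^{-1}$, and $(y_i,\beta_i)$ acts as $\lambda^{-1}c_i^2y_i$.
\end{lmm}
\begin{proof}
An element $(\gamma,b)$ acts by $f\otimes v\mapsto b(f)\otimes\gamma v$. We compute modulo $L$, which contains $(t_\infty^{-1}-1)\otimes V$. First,
\[
z(f)\otimes v=t_\infty^{-1}f\otimes\lambda^{-1}v\equiv\lambda^{-1}f\otimes v .
\]
Next let $j\ne i$. On $\widetilde V$ we have $y_i=c_it_i$, so $u_jy_i$ acts as $\lambda^{-1}c_i$. Hence
\[
\beta_i(f_j)\otimes y_iv=u_j^{-1}f_j\otimes u_jy_iv=\lambda^{-1}c_i\bigl(f_j\otimes v+(u_j^{-1}-1)\otimes f_jv\bigr).
\]
For $v'\in V$, the element $(u_j^{-1}-1)\otimes v'$ is congruent to $\lambda f_i\otimes v'$ if $j<i$, and to $f_i\otimes v'$ if $j>i$. By \eqref{eq:a}, the right side above is congruent to $\lambda^{-1}c_i\,(t_i\circ_\lambda f_j)\otimes v$. The same holds for $j=i$, since $t_i\circ_\lambda f_i=\lambda f_it_i$. Finally, $y_i$ acts on $H'(V)$ as $c_i^{-1}t_i\circ_\lambda$.
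\end{proof}

Let $\omega$ be a $\bc$-character. By Lemma \ref{lem:scalar}, every $(\gamma,b)\in E_0$ acts on $\omega^{-1}\otimes H'(V)$ as $\gamma\in F_n$ does. The kernel of $F_n\rtimes E\to\Gamma$ consists of the products $\gamma^{-1}\cdot(\gamma,b)$ with $(\gamma,b)\in E_0$. So the action descends to $\Gamma$.

\begin{dfn}
We put $\KLM_{\bc,\omega}(V)=\omega^{-1}\otimes H'(V)$, regarded as a $k[\Gamma]$-module.
\end{dfn}

This proves (c)$\Rightarrow$(a) in Theorem \ref{thm:C}. We write $\bc^{-1}=(c_i^{-1})$.

\begin{prp}\label{prp:inv}
The functor $\KLM_{\bc,\omega}$ is an equivalence from $\bc$-regular to $\bc^{-1}$-regular $k[\Gamma]$-modules, with inverse $\KLM_{\bc^{-1},\omega^{-1}}$. It sends an irreducible module to an irreducible module if the former is $\bc$-regular, and to zero otherwise. The same holds for $\MC_{\bc}$ on $k[F_n]$-modules.
\end{prp}
\begin{proof}
The functor $V\mapsto\widetilde\kappa^{-1}\otimes\mathrm{pr}^*V$ is fully faithful and preserves lattices of submodules. Apply parts 2 and 3 of Theorem \ref{thm:B} to $\widetilde\Gamma$, and use \eqref{eq:twist} to cancel $\omega$. For $\MC_{\bc}$, apply them to $F_m$ and use Lemma \ref{lem:sym}.
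\end{proof}

\section{A proof of Theorems \ref{thm:A} and \ref{thm:C}}
In both theorems (a)$\Rightarrow$(b) is trivial, and (c)$\Rightarrow$(a) has been proved. Throughout this section we assume condition (b) of Theorem \ref{thm:C}. Lemma \ref{lem:dual} gives $\MC_{\bc^{-1}}(V)\cong\MC_{\bc}(V^*)^*$, so (b) holds for $\bc^{-1}$ as well.

\subsection{An invariant of orbits}
A \emph{test module} is a finite dimensional $k[\Gamma]$-module that is semisimple over $F_n$. Let $\mathcal T$ be the set of isomorphism classes of irreducible $k[F_n]$-modules occurring in test modules. The group $\Gamma$ acts on $\mathcal T$.

\begin{lmm}\label{lem:orbit}
Let $V$ be a finite direct sum of members of $\mathcal T$, and let $\phi\in\Ad\Gamma$. Then
\[
\sum_{i=1}^m\dim\Ker\bigl(\phi(y_i)-c_i\mid V\bigr)=\sum_{i=1}^m\dim\Ker(y_i-c_i\mid V).
\]
\end{lmm}
\begin{proof}
By \eqref{eq:dim}, it suffices to show that $\dim\MC_{\bc}$ is constant on each orbit $O\subset\mathcal T$. Taking a sum of isotypic components, we find a test module $V_O$ whose constituents are exactly the members of $O$. By Proposition \ref{prp:inv} and (b), $\MC_{\bc}(V_O)$ is the restriction of a test module. So the set $\MC_{\bc}(O)$ of nonzero images of members of $O$ is a $\Gamma$-stable subset of $\mathcal T$. The same holds for $\bc^{-1}$.

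If $\MC_{\bc}(O)$ is empty, we are done. Otherwise it contains an orbit $O'$. Then $\MC_{\bc^{-1}}(O')$ is a nonempty stable subset of $O$, so it equals $O$. By Proposition \ref{prp:inv}, $\MC_{\bc}$ maps every member of $O$ into $O'$. The members of $O'$ all have the same dimension.
\end{proof}

\begin{lmm}\label{lem:ell}
Let $\ell\ne\mathrm{char}\,k$ be a prime and $Q$ a finite $\ell$-group quotient of $F_n$. There is a finite quotient $\bar\Gamma$ of $\Gamma$ in which the image of $F_n$ is an $\ell$-group through which $F_n\to Q$ factors. For every test module $J$, the module $J\otimes k[\bar\Gamma]$ is a test module.
\end{lmm}
\begin{proof}
Choose $r\geq1$ such that the $r$-th power of the augmentation ideal of $\mathbb F_\ell[Q]$ is zero. Let $I_\ell$ be the augmentation ideal of $\mathbb F_\ell[F_n]$. The ring $R=\mathbb F_\ell[F_n]/I_\ell^{r+1}$ is the free algebra on $X_i=x_i-1$, truncated above degree $r$. Let $\bar\Gamma$ be the image of $\Gamma$ in the finite group $\mathrm{Aut}(R)$. The image of $F_n$ is an $\ell$-group, since $1+I_\ell/I_\ell^{r+1}$ is one.

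Suppose that $w\in F_n$ acts trivially on $R$ and $w-1\notin I_\ell^r$. Then the lowest homogeneous term of $w-1$ has degree between $1$ and $r-1$, and it commutes with $X_1$ and $X_2$ in the free algebra. This is impossible. So $w-1\in I_\ell^r$, and $w$ is trivial in $Q$.

Let $F'$ be the kernel of $F_n\to\bar\Gamma$. By Clifford's theorem, $J\otimes k[\bar\Gamma]$ is semisimple over $F'$. The index of $F'$ in $F_n$ is invertible in $k$, so averaging shows that it is semisimple over $F_n$.
\end{proof}

\begin{lmm}\label{lem:J}
There is a test module $J$ on which, for every $i$, the eigenspace of $y_i$ for $c_i$ is nonzero and has larger dimension than each other eigenspace of $y_i$.
\end{lmm}
\begin{proof}
Apply Lemma \ref{lem:ell} with a prime $\ell_0\ge5$ different from $\mathrm{char}\,k$ and with $Q=H_1(F_n,\mathbb Z/\ell_0)$. Put $U_0=k[\bar\Gamma]$ and $u=\dim U_0$. Each $y_i$ acts semisimply on $U_0$, with eigenspaces of dimension at most $u/5$. In particular $q_i=\rk(y_i-c_i^{-1})\ge4u/5$.

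Let $J=\MC_{\bc^{-1}}(U_0)$, which is the restriction of a test module. By Lemma \ref{lem:sym}, $(y_i-c_i)J$ is a subquotient of $U_0/\Ker(y_i-c_i^{-1})$. On it, $y_i$ acts by a scalar multiple of its action on $U_0$. Every eigenspace of $y_i$ on $J$ for an eigenvalue other than $c_i$ lies in $(y_i-c_i)J$, and so has dimension at most $u/5$. On the other hand, \eqref{eq:dim} and $m\geq 3$ give
\[
\dim\Ker(y_i-c_i\mid J)\ge\dim J-q_i=\sum_{j\ne i}q_j-u\ge3u/5 .\qedhere
\]
\end{proof}

\subsection{Recovering the punctures}
We use two classical facts. Free groups are residually finite $\ell$-groups for every prime $\ell$. By Magnus's theorem, two elements of a free group with the same normal closure are conjugate up to inversion \cite[Proposition II.5.8]{LS}. We write $\langle\!\langle y\rangle\!\rangle$ for the normal closure of $y$ in $F_n$.

\begin{prp}\label{prp:geom}
We have $\Ad\Gamma\subset\mathfrak M_{\bc}$.
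\end{prp}
\begin{proof}
Take $J$ as in Lemma \ref{lem:J}, and put $\mu_i=\dim\Ker(y_i-c_i\mid J)>0$. Choose a prime $\ell\ne\mathrm{char}\,k$ such that, for every $i$, no eigenvalue of $c_i^{-1}y_i$ on $J\otimes\bar k$ is a nontrivial root of unity of $\ell$-power order. Only finitely many primes are excluded.

Let $\phi\in\Ad\Gamma$. Since $J$ is a $\Gamma$-module, $\phi(y_i)$ and $y_i$ are conjugate in $\mathrm{GL}(J)$. Let $Q$ be a finite $\ell$-group quotient of $F_n$, and $U$ a finite dimensional $k[Q]$-module. For $y=y_i$ and for $y=\phi(y_i)$, the choice of $\ell$ gives
\[
\dim\Ker(y-c_i\mid J\otimes U)=\mu_i\dim U^y .
\]
By Lemma \ref{lem:ell}, $J\otimes U$ is a direct sum of members of $\mathcal T$. So Lemma \ref{lem:orbit} yields
\begin{equation}\label{eq:count}
\sum_i\mu_i\dim U^{\phi(y_i)}=\sum_i\mu_i\dim U^{y_i}.
\end{equation}

For a subgroup $Q'\subset Q$, let $1_{Q'}^Q$ be the complex permutation character of $Q/Q'$. For $U=k[Q/Q']$, the dimension of $U^y$ is the number of $\langle y\rangle$-orbits on $Q/Q'$. This is the inner product of $1_{\langle y\rangle}^Q$ and $1_{Q'}^Q$. Thus \eqref{eq:count} says that
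\[
\vartheta=\sum_i\mu_i\bigl(1^Q_{\langle\phi(y_i)\rangle}-1^Q_{\langle y_i\rangle}\bigr)
\]
is orthogonal to every $1_{Q'}^Q$. It is then orthogonal to itself, so $\vartheta=0$. Evaluate at $\phi(y_i)$ and use that all $\mu_j$ are positive. It follows that $\phi(y_i)$ is conjugate in $Q$ to a power of some $y_j$.

We claim that $\phi(y_i)\in\langle\!\langle y_j\rangle\!\rangle$ for some $j$. Suppose not. Each $F_n/\langle\!\langle y_j\rangle\!\rangle$ is free, so for each $j$ there is a finite $\ell$-group quotient of $F_n$ that kills $y_j$ but not $\phi(y_i)$. The image of $F_n$ in the product of these $m$ groups contradicts the previous paragraph.

Apply the claim also to $\phi^{-1}$. It gives $\phi^{-1}(y_j)\in\langle\!\langle y_{i'}\rangle\!\rangle$ for some $i'$, so $y_i\in\langle\!\langle y_{i'}\rangle\!\rangle$. Any two of $y_1,\dots,y_m$ belong to a common basis of $F_n$, so $i'=i$. Hence $\phi(y_i)$ and $y_j$ have the same normal closure.

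By Magnus's theorem, $\phi(y_i)$ is conjugate to $y_{\pi(i)}^{\epsilon_i}$ for a permutation $\pi$ and signs $\epsilon_i$. The relations among the classes $[y_j]\in H_1(F_n,\mathbb Z)$ are generated by $\sum[y_j]=0$, so all $\epsilon_i$ equal one sign $\epsilon$. Finally, $y_i$ and $y_{\pi(i)}^\epsilon$ are conjugate in $\mathrm{GL}(J)$. Comparing their largest eigenspaces gives $c_i=c_{\pi(i)}^\epsilon$.
\end{proof}

\subsection{Existence of the character}
By Proposition \ref{prp:geom}, the module $H'(V)$ is defined. For finite dimensional $V$, condition (b) gives an action $\rho$ of $\Gamma$ on $H'(V)$ extending that of $F_n$. For $e=(\gamma,b)\in E$, the operator $u_e=\rho(\gamma)^{-1}e$ commutes with $F_n$. If $e'=(\gamma',b')$, then
\begin{equation}\label{eq:cocycle}
u_{ee'}=\rho(\gamma')^{-1}u_e\,\rho(\gamma')\,u_{e'} .
\end{equation}
By Lemma \ref{lem:scalar}, $u_{(1,z)}$ and $u_{(y_i,\beta_i)}$ are the scalars required in Definition \ref{dfn:omega}.

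\begin{proof}[End of the proof of Theorem \ref{thm:C}]
Suppose first that at least two entries of $\bc$ differ from $1$. The trivial module $V=k$ is then $\bc$-regular. By Proposition \ref{prp:inv}, all $F_n$-endomorphisms of $H'(k)$ are scalars. So $e\mapsto u_e$ is a $\bc$-character.

It remains to treat the case where $c_i=\lambda$ is the only entry different from $1$. Every $\gamma\in\Gamma$ then conjugates $y_i$ to $wy_i^\epsilon w^{-1}$ for some $w\in F_n$, with $\lambda^\epsilon=\lambda$. Put
\[
D(V)=(y_i-\lambda^{-1})H'(V).
\]
This subspace is stable under each $u_e$, and $\rho(\gamma)D(V)=wD(V)$. Since $u_e$ commutes with $w$, it has the same determinant on $D(V)$ and on $wD(V)$. By \eqref{eq:cocycle}, $e\mapsto\det(u_e\mid D(V))$ is a character of $E$. Its values on $(1,z)$ and the $(y_j,\beta_j)$ are the required values raised to the power $\dim D(V)$. It therefore suffices to find modules $V$ for which these dimensions generate $\mathbb Z$.

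Let $N_i$ be the normalizer of $\langle y_i\rangle$ in $\Gamma$, and let $F'=[F_n,F_n]\langle y_i\rangle$, a normal subgroup of $\Gamma$. We have $\Gamma=F_nN_i$ and $F_n\cap N_i=\langle y_i\rangle$. So the $\Gamma$-set $\Gamma/F'N_i$ is $F_n/F'\cong\mathbb Z^{n-1}$ as an $F_n$-set. This makes $A=k[\mathbb Z^{n-1}]$ a $k[\Gamma]$-module. The powers $\mathfrak m^j=I^jA$ of its augmentation ideal are submodules.

For $j\geq1$ take $V=V_j=A/\mathfrak m^{j+1}$. On $\widetilde V$ we have $t_i=\lambda^{-1}$. Hence $M_i(\widetilde V)=V$, and Lemma \ref{lem:SC} identifies $e_ia^\lambda M(\widetilde V)$ with $IV$ and $S_i^\lambda(\widetilde V)$ with $V^{F_n}$. Since $D(V)=(t_i-1)H$, we obtain
\[
D(V_j)\cong IV_j/(IV_j)^{F_n}=\mathfrak m/\mathfrak m^j,\qquad d(j):=\dim D(V_j)=\binom{j+n-2}{n-1}-1 .
\]
The right side is a polynomial in $j$ of degree $n-1$, with value $-1$ at $j=0$. Its $n$-th finite difference vanishes. So $-1$ is an integer linear combination of $d(1),\dots,d(n)$.
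\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
Take $\bc=(1,\dots,1,\lambda)$. By Proposition \ref{prp:geom}, every element of $\Ad\Gamma$ has $\pi(m)=m$. Artin's theorem then gives $\Gamma=F_nN$.

The group $N$ normalizes $\langle y_m\rangle$, so $\rho(N)$ preserves each space $D(V_j)$ above, with $i=m$. On $M_m(\widetilde V_j)$ the element $t_m$ acts as $1+a^\lambda_{mm}=\lambda\lambda^{-1}=1$. Hence $x_\infty=y_m^{-1}$ acts on $D(V_j)$ as $\lambda$. Taking determinants gives characters of $N$ with $x_\infty\mapsto\lambda^{d(j)}$. A suitable product of their powers sends $x_\infty$ to $\lambda$.
\end{proof}

\section{Constructing local systems via the extended functor}
\subsection{Katz algorithm}
Let $k$ be algebraically closed. Write $\zeta(T)$ for the dimension of the space of matrices commuting with $T$. The index of rigidity of a $k[F_n]$-module $V$ of dimension $d$ is
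\[
\rig V=(2-m)d^2+\sum_{i=1}^m\zeta(y_i\mid V).
\]
It equals $2$ when $d=1$. The Jordan normal form shows that
\[
\zeta(T)=\zeta(T\mid V/V^T)+(\dim V^T)^2,\qquad\zeta(T)\le d\,\max_s\dim\Ker(T-s).
\]

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $V$ be $\bc$-regular of dimension $d$. Put $p_i=\rk(y_i-c_i)$ and $d'=\dim\MC_{\bc}(V)=\sum p_i-d$. The first formula above gives
\[
\rig V=-2dd'+\sum_i\bigl(p_i^2+\zeta(t_i\mid M_i(\widetilde V))\bigr).
\]
By \eqref{eq:MW}, $M_i(H)\cong M_i(\widetilde V)$, with $t_i$ corresponding to $\lambda t_i$. So the right side is unchanged when $(V,\bc)$ is replaced by $(\MC_{\bc}(V),\bc^{-1})$. Thus $\MC_{\bc}$ preserves the index. Together with Proposition \ref{prp:inv}, this proves the ``only if'' part.

Conversely, let $V$ be a $k[\Gamma]$-module of dimension $d\ge2$ that is irreducible over $F_n$, with $\rig V=2$. Let $c_i$ be an eigenvalue of $y_i$ with an eigenspace of maximal dimension. If $i$ and $j$ lie in one $\Gamma$-orbit, then $y_i$ and $y_j$ are conjugate in $\mathrm{GL}(V)$. We may therefore choose $c_i$ constant on orbits. The second formula above gives
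\[
2\le(2-m)d^2+d\sum_i(d-p_i)=2d^2-d\sum_ip_i,
\]
so $\sum p_i<2d$.

Scott's inequality \cite{Sco} states that $\sum\rk(g_i-1)\ge2d$ for an irreducible tuple $(g_i)$ in dimension $d\geq2$ with product $1$. Applied to $g_i=c_i^{-1}y_i$, it shows that $c_1\cdots c_m\ne1$. Proposition \ref{prp:omega} now supplies a $\bc$-character $\omega$.

The module $W=\KLM_{\bc,\omega}(V)$ is irreducible over $F_n$, has index $2$, and has dimension $\sum p_i-d<d$. Since $V\cong\KLM_{\bc^{-1},\omega^{-1}}(W)$, induction on $d$ completes the proof.
\end{proof}

\subsection{Bundles of punctured spheres}
Let $X\to Y$ be an oriented fiber bundle over a connected CW complex, with fiber a sphere with $m\ge3$ punctures. The image of $\pi_2(Y)$ in $F_n$ is central, and hence trivial. So $F_n$ is a normal subgroup of $\Gamma=\pi_1(X)$, and $\Ad\Gamma\subset\mathfrak M^+$. Theorems \ref{thm:C} and \ref{thm:D} therefore apply to local systems on $X$. The bundle need not have a section, and the monodromy need not fix a puncture.

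One example is the complement of a closed braid in $S^2\times S^1$. If the permutation of the braid has no fixed point, Theorem \ref{thm:A} shows that no $\MC_\lambda$ with $\lambda\neq1$ lifts, whichever puncture is placed at infinity. Over an algebraically closed field, the functors $\KLM_{\bc,\omega}$ nevertheless construct every local system that is irreducible and rigid on the fiber.

\subsection{Groups without middle convolution}
For $n\ge3$, the automorphism exchanging $x_1$ and $x_2$ does not lie in $\mathfrak M$. So no $\MC_{\bc}$ lifts to $F_n\rtimes G$ when $G$ is the symmetric group, the welded braid group, or $\mathrm{Aut}(F_n)$, with its natural action.

The condition on characters is also a real restriction. For $\Gamma=\mathrm{Inn}(F_n)B_n\subset\mathrm{Aut}(F_n)$ we have $N=B_n$, and $x_\infty$ is the inverse of the full twist. Thus $\MC_\lambda$, for $\lambda\neq1$, lifts if and only if $\lambda$ is an $n(n-1)$-th power in $k$.

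Finally, if $\mathrm{char}\,k\ne2$, then $\MC_{-1}$ lifts to $F_n\rtimes B_n^\pm$, although this group reverses the orientation. It does not lift to $\mathrm{Inn}(F_n)B_n^\pm$. Indeed, $\iota\sigma_i\iota=\sigma_{n-i}^{-1}$, so every character of $B_n^\pm$ is trivial on the full twist.

\begin{thebibliography}{99}
\bibitem{AH} S. Adachi and K. Hiroe, Middle convolution for affine hyperplane arrangements and Aomoto realizability, arXiv:2601.00544.
\bibitem{Bir} J. S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton Univ. Press, 1974.
\bibitem{CBS} W. Crawley-Boevey and P. Shaw, Multiplicative preprojective algebras, middle convolution and the Deligne-Simpson problem, Adv. Math. 201 (2006), 180--208.
\bibitem{DR} M. Dettweiler and S. Reiter, An algorithm of Katz and its application to the inverse Galois problem, J. Symbolic Comput. 30 (2000), 761--798.
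\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.
\bibitem{GMV} S. Gelfand, R. MacPherson and K. Vilonen, Perverse sheaves and quivers, Duke Math. J. 83 (1996), 621--643.
\bibitem{Har} Y. Haraoka, Multiplicative middle convolution for KZ equations, Math. Z. 294 (2020), 1787--1839.
\bibitem{Hir} K. Hiroe, Middle convolution for Lie algebra representations, arXiv:2605.09828.
\bibitem{HN} K. Hiroe and H. Negami, Long-Moody construction of braid representations and Katz middle convolution, arXiv:2303.05770.
\bibitem{Katz} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton Univ. Press, 1996.
\bibitem{Long} D. D. Long, Constructing representations of braid groups, Comm. Anal. Geom. 2 (1994), 217--238.
\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.
\bibitem{Neg1} H. Negami, Long-Moody construction of braid group representations and Haraoka's multiplicative middle convolution for KZ-type equations, arXiv:2503.14840.
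\bibitem{Neg2} H. Negami, A closed signature formula for the Katz-Long-Moody Hermitian form, arXiv:2609.11793.
\bibitem{Neg3} H. Negami, Generalized middle convolution and the construction of quantum gates, arXiv:2611.36687.
\bibitem{Sco} L. L. Scott, Matrices and cohomology, Ann. of Math. 105 (1977), 473--492.
\bibitem{Sim} C. Simpson, Katz's middle convolution algorithm, Pure Appl. Math. Q. 5 (2009), 781--852.
\bibitem{Vol} H. V\"olklein, The braid group and linear rigidity, Geom. Dedicata 84 (2001), 135--150.
\end{thebibliography}
\end{document}
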